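\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\xhdr}[1]{\subsubsection*{#1}}
\newcommand{\eps}{\varepsilon}

\title{How Much Can New Links Reduce Disagreement?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People who balance their own beliefs against the opinions of their neighbors reach an equilibrium that can cost far more than the social optimum. Bindel, Kleinberg and Oren asked which links should be added to a network to make this equilibrium as cheap as possible. They left open whether the unrestricted problem is hard, and how well it and its restricted variants can be approximated.

We answer these questions. The unrestricted problem is NP-hard. Reciprocating every link is a $2$-approximation, and under the Small-Set Expansion Hypothesis it is NP-hard to achieve any smaller constant factor, with or without weights. In networks of bounded degree with bounded opinions one can do much better: new links bring the equilibrium within an additive $O(n^{3/4})$ of the social optimum. Finally, if the number of links is limited, or all links must point to one node, then adding nothing is an $O(n^2)$-approximation and achieving $n^{2-\eps}$ is NP-hard.
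\end{abstract}

\section{Introduction}

\xhdr{Opinions at Equilibrium}
In the model of Friedkin and Johnsen \cite{FJ}, each node $i$ of a directed graph $G$ has a fixed \emph{internal opinion} $s_i$ and expresses an opinion $z_i$. She repeatedly replaces $z_i$ by a weighted average of $s_i$ and the opinions of her out-neighbors $N(i)$. Bindel, Kleinberg and Oren \cite{BKO} observed that these updates are best responses in the game where $i$ pays
\[
(z_i-s_i)^2+\sum_{j\in N(i)} w_{i,j}(z_i-z_j)^2 .
\]
The \emph{social cost} $c_G(z)$ is the sum of these payments. The game has a unique Nash equilibrium $x$ and a unique social optimum $y$. They proved that the price of anarchy $c_G(x)/c_G(y)$ is at most $9/8$ in undirected graphs and is unbounded in directed ones. Later work extended the analysis to other cost functions and evolving networks \cite{BGM}, to further classes of directed graphs \cite{CCL}, and to multidimensional opinions \cite{BHJ}.

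\xhdr{Repairing a Network by Adding Edges}
If equilibria can be this costly, one wants to know how to improve them. A platform cannot dictate opinions, but it can influence who listens to whom. This leads to the design problem of \cite{BKO}: given $G$ and $s$, add directed edges so that the equilibrium of the new graph has the smallest possible social cost. The new edges contribute to that cost. In the \emph{unweighted} problem, $G$ is a simple directed graph with unit weights and must remain one. In the \emph{weighted} problem, any nonnegative weight may be added to any ordered pair of nodes. We call the resulting graph an \emph{augmentation} of $G$.

Bindel et al.\ proved NP-hardness for three restricted versions: all new edges leave a given node, all enter a given node, or only $k$ edges may be added. For the unrestricted version they showed that reciprocating the existing edges is a $9/4$-approximation, and a $2$-approximation when weights are allowed. They asked whether the unrestricted version is hard, and whether the restricted ones can be approximated. Interventions in this model have since been studied extensively, mostly for other objectives, such as the average opinion \cite{GTT} or indices of polarization in undirected graphs \cite{MMT,ZBZ,RR}. To our knowledge the original questions have remained open.

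\xhdr{Our Results: Arbitrary Sets of Edges}
Our main result is that the approximation threshold of the unrestricted problem is exactly $2$. Reciprocation achieves this factor in the unweighted problem too, by a short argument. It ignores the opinions entirely, so one might expect an algorithm that looks at them to do better. We show that, under the Small-Set Expansion Hypothesis of Raghavendra and Steurer \cite{RS}, achieving $2-\eps$ is NP-hard in both the unweighted and the weighted problem. This is our only result that needs the hypothesis. We also prove, without it, that solving the unweighted problem exactly is NP-hard.

The source of the threshold can be seen in a simple example. An edge of weight $\rho$ whose ends disagree by $\ell$ pulls on its tail with force $\rho\ell$ and costs $\rho\ell^2$. Short edges are therefore the cheapest way to supply a given force. Now space people evenly along a line, and let each listen to the $D$ people on her right. The cheapest way to keep her in place is to make her listen to the $D$ people on her left, and this doubles the cost. The designer could instead move people into clumps or change their order. Our main lemma, a rearrangement inequality, shows that none of this helps.

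What does help is to bring in additional people and place them in between, since the new edges can then be short. Moving a group of people is cheap when few edges leave the group. In this way the design problem comes to depend on whether a graph has a small non-expanding set. The same hypothesis was used for a different quadratic design problem, the minimization of effective resistance, by Chan et al.\ \cite{CLSWZ}.

\xhdr{Our Results: Networks of Bounded Degree}
In a large sparse network with opinions in $[0,1]$, short edges can always be arranged. We show how to add unweighted edges so that the equilibrium costs at most $c_G(y)+O(n^{3/4})$. Thus, whenever the optimal cost per person is bounded away from zero, new links remove all but a vanishing fraction of the inefficiency. Almost all of these links join people with nearly the same opinion.

\xhdr{Our Results: Restricted Sets of Edges}
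Restrictions on the new edges change the picture completely. We show that the price of anarchy of an unweighted graph is $O(n^2)$, so adding nothing is an $O(n^2)$-approximation. With a budget of $k$ edges, or with all edges entering one node, it is NP-hard to achieve $n^{2-\eps}$.

\section{Adding an Arbitrary Set of Edges}

We use the matrices of \cite{BKO}. Define $L$ by $(Lz)_i=\sum_j w_{i,j}(z_i-z_j)$, and the symmetric matrix $A$ by $z^TAz=\sum_{i,j}w_{i,j}(z_i-z_j)^2$. The equilibrium solves $(I+L)x=s$, and $(I+L)^{-1}$ is a stochastic matrix. The optimum solves $(I+A)y=s$, so
\begin{equation}\label{eq:excess}
c_G(z)=c_G(y)+(z-y)^T(I+A)(z-y).
\end{equation}
An augmentation only adds nonnegative terms to the cost, so its equilibrium costs at least $c_G(y)$. The \emph{length} of an edge is the distance between the opinions at its ends.

We start with the upper bound. It uses the potential function with which \cite{BKO} bound the price of anarchy of undirected graphs by $2$.

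\begin{proposition}\label{prop:two}
Let $G'$ be obtained from $G$ by raising both $w_{i,j}$ and $w_{j,i}$ to their maximum $w'_{i,j}$, for every pair. Then the equilibrium $x'$ of $G'$ satisfies $c_{G'}(x')\le 2c_G(y)$.
\end{proposition}
\begin{proof}
Let $\Phi(z)=\|z-s\|^2+\sum_{i<j}w'_{i,j}(z_i-z_j)^2$. The equilibrium equations of $G'$ say that $x'$ minimizes $\Phi$. Also $c_{G'}\le2\Phi$ and $\Phi\le c_G$. Hence $c_{G'}(x')\le2\Phi(x')\le2\Phi(y)\le2c_G(y)$.
\end{proof}

If $G$ is unweighted then so is $G'$, and thus we have a $2$-approximation for both problems.

For the lower bound, define the \emph{expansion} of a vertex set $S$ in a $d$-regular undirected graph as the number of edges leaving $S$ divided by $d|S|$. Parallel edges are allowed.

\medskip\noindent
\textbf{Small-Set Expansion Hypothesis} \cite{RS}. \emph{For every $\eta_0>0$ there is $\delta>0$ such that it is NP-hard to distinguish regular graphs in which some set containing a $\delta$ fraction of the vertices has expansion at most $\eta_0$ from those in which every such set has expansion at least $1-\eta_0$.}

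\begin{theorem}\label{thm:main}
Assume the Small-Set Expansion Hypothesis. For every $\eps>0$ it is NP-hard to approximate the smallest equilibrium cost of an augmentation within a factor of $2-\eps$. This holds for both the unweighted and the weighted problem.
\end{theorem}

We prove the theorem in Section~\ref{sec:reduction}, after developing two tools.

\subsection{A Network that Resists Repair}

A \emph{band} of length $m$, width $D\le m$ and weight $w\ge1$ in $G$ is a list of nodes $v_{1-D},\dots,v_{m+D}$ with two properties. First, there is an edge of weight $w$ from $v_i$ to $v_{i+k}$ whenever $1\le k\le D$ and at least one of $i,i+k$ lies in $\{1,\dots,m\}$. Second, $v_1,\dots,v_m$ have no other outgoing edges. Put $\sigma=1^2+2^2+\dots+D^2$. If consecutive nodes of the band are at distance $1$, its edges cost about $wm\sigma$. The next lemma shows that an equilibrium must pay about twice as much, unless many other nodes have opinions in the same range.

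\begin{lemma}\label{lem:band}
Let $G$ contain such a band, and let $G'$ be an augmentation with equilibrium $x$. If $D\ge2$, assume that weight at most $w$ was added to each ordered pair. Suppose that $\alpha<\beta$, that $x_{v_i}\le\alpha$ for $i\le0$, that $x_{v_i}\ge\beta$ for $i>m$, and that exactly $\nu$ nodes of $G'$ have opinions in $(\alpha,\beta)$. Then
\[
c_{G'}(x)\ \ge\ \Big(w-\frac1D\Big)\frac{2\sigma(\beta-\alpha)^2}{\nu+2D}.
\]
\end{lemma}
\begin{proof}
Give the nodes with opinions in $(\alpha,\beta)$ the \emph{ranks} $1,\dots,\nu$ in increasing order of opinion, breaking ties arbitrarily. Call their opinions $z_1\le\dots\le z_\nu$. Give rank $-\infty$ to nodes with opinion at most $\alpha$, and rank $+\infty$ to nodes with opinion at least $\beta$. Put $z_r=\alpha$ for $r\le0$ and $z_r=\beta$ for $r>\nu$, including infinite $r$. Define
\[
\lambda_r=z_r-z_{r-D},\qquad F(r,r')=(z_{r'}-z_r)(z_{r'}-z_{r-D}).
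\]
The proof has three steps. We use the equilibrium equations to bound the cost in terms of $F$, we show that the bound is smallest when the band is sorted, and we evaluate it in that case.

\medskip\noindent\emph{Step 1: using the equilibrium.}
Let $v$ be a node of the band with finite rank $r$, and let $w'$ denote the weights in $G'$. We have $\sum_j w'_{v,j}(x_j-x_v)=x_v-s_v$. Adding $\lambda_r$ times this equation to the payment of $v$, we can write that payment as
\[
(x_v-s_v)^2-\lambda_r(x_v-s_v)+\sum_j w'_{v,j}(x_j-z_r)(x_j-z_{r-D}).
\]
The first two terms sum to at least $-\lambda_r^2/4$. The quadratic $(t-z_r)(t-z_{r-D})$ has both roots in $[\alpha,\beta]$, so it does not increase when $t$ is replaced by the nearest point of that interval. A band edge to a node of rank $r'$ therefore contributes at least $wF(r,r')$.

Added weight contributes a negative amount only if it points to a node of rank $r-k$ with $0<k<D$. There is no such $k$ when $D=1$, and otherwise the weight is at most $w$. Since $F(r,r-k)\le0$ for $1\le k\le D$, all the added weight contributes at least $w\sum_{k=1}^DF(r,r-k)$.

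A band edge whose tail has infinite rank also costs at least $wF(r,r')$, because then $F(r,r')=(z_{r'}-z_r)^2$. We sum these bounds and extend the nonpositive terms to all integers $r$. This gives
\begin{equation}\label{eq:step1}
c_{G'}(x)\ \ge\ w\sum_{\text{band edges}}F(r,r')+w\sum_{r\in\mathbb Z}\sum_{k=1}^DF(r,r-k)-\frac14\sum_{r\in\mathbb Z}\lambda_r^2 ,
\end{equation}
where $r$ and $r'$ in the first sum are the ranks of the tail and the head.

\medskip\noindent\emph{Step 2: sorting the band.}
We claim that
\begin{equation}\label{eq:step2}
\sum_{\text{band edges}}F(r,r')\ \ge\ \sum_{r\in\mathbb Z}\sum_{k=1}^DF(r,r+k).
\end{equation}
Extend the band to all indices $i\in\mathbb Z$, with rank $-\infty$ for $i\le0$, rank $+\infty$ for $i>m$, and all edges $i\to i+k$ for $1\le k\le D$. The extra edges have $F=0$. The right side of \eqref{eq:step2} is what the left side becomes for the \emph{sorted} band, in which index $i$ has rank $i$.

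For an integer $t\ge0$ let $\psi(t)=\sum_{k=1}^{D-t}k$. For every integer $a$, at least $\psi(t)$ edges go from a rank at most $a$ to a rank above $a+t$. To see this, delete the at most $t$ nodes whose ranks lie in between, and renumber the others in order of index. All steps $i\to i+k$ with $k\le D-t$ are still edges. For each such $k$ they form $k$ paths that start at low ranks and end at high ranks, and each path contains an edge of the required kind. In the sorted band the number of these edges is exactly $\psi(t)$.

Let $h_a=z_{a+1}-z_a\ge0$ for $0\le a\le\nu$, and write $[\,\cdot\,]$ for an indicator. Since $z_r=\alpha+\sum_ah_a[r>a]$, the left side of \eqref{eq:step2} equals $\sum_{a,b}h_ah_bJ_{a,b}$, where
\[
J_{a,b}=\sum_{\text{band edges}}\big([r'>a]-[r>a]\big)\big([r'>b]-[r>b+D]\big).
\]
Only \emph{rising} edges, with $r\le a<r'$, and \emph{falling} edges, with $r'\le a<r$, contribute. There are three cases.
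\begin{itemize}
\item If $a\le b$, falling edges contribute nonnegative amounts. Rising edges contribute the number of edges with $r\le a$ and $r'>b$. So $J_{a,b}\ge\psi(b-a)$.
\item If $a\ge b+D$, falling edges again contribute nonnegative amounts. Rising edges contribute the number of edges with $r\le b+D$ and $r'>a$. So $J_{a,b}\ge\psi(a-b-D)$.
\item If $b<a<b+D$, each rising edge contributes $1$ and each falling edge at least $-1$. The edges of the band split into $\psi(0)$ paths as above, and each path rises once more than it falls. So $J_{a,b}\ge\psi(0)$.
\end{itemize}
The sorted band has no falling edges and attains equality in every case. This proves \eqref{eq:step2}.

\medskip\noindent\emph{Step 3: a sum of squares.}
Let $d^k_r=z_{r+k}-z_r\ge0$. Then $F(r,r+k)+F(r+k,r)=d^k_r(d^k_r+d^k_{r-D})$. By \eqref{eq:step1} and \eqref{eq:step2}, the cost is at least $w\Psi-\frac14\sum_r\lambda_r^2$, where
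\[
\Psi=\sum_{k=1}^D\sum_r d^k_r(d^k_r+d^k_{r-D})=\frac12\sum_{k=1}^D\sum_r(d^k_r+d^k_{r-D})^2 .
\]
Put $S_k=\sum_r(d^k_r)^2$. We have $\sum_r\lambda_r^2=S_D\le2S_k+2S_{D-k}$. Summing over $1\le k\le D$ gives $DS_D\le4\sum_{k=1}^DS_k\le4\Psi$. Hence the cost is at least $(w-1/D)\Psi$.

For fixed $k$, the numbers $d^k_r+d^k_{r-D}$ sum to $2k(\beta-\alpha)$, and at most $\nu+2D$ of them are nonzero. The Cauchy--Schwarz inequality now gives $\Psi\ge2\sigma(\beta-\alpha)^2/(\nu+2D)$.
\end{proof}

\subsection{Nodes with Fixed Opinions}

Our reductions use nodes that the designer cannot move. An \emph{anchored network} has \emph{free} nodes, which behave as usual, and \emph{anchors}, which stay at given positions and pay for their outgoing edges. A free node and an anchor may be joined by any number of parallel edges.

To \emph{realize} such a network, we replace each anchor by a clique of $Q$ ordinary nodes. The members of the clique are joined by unit edges in both directions, and their internal opinion is the position of the anchor. Parallel edges are attached to distinct members.

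\begin{lemma}\label{lem:anchor}
Let $R\ge1$ bound the number of nodes and anchors, the total edge weight, and the absolute values of all positions and internal opinions. Let $0<\gamma<1$. If $Q$ is a sufficiently large polynomial in $R$ and $1/\gamma$, then the following hold.
\begin{enumerate}
\item[(a)] In any augmentation of the realization with equilibrium cost at most $R$, every member of a clique is within $\gamma$ of the position of its anchor.
\item[(b)] Suppose that, after we add edges of total weight at most $R$ out of free nodes, the vector $z$ satisfies the equilibrium equations at all free nodes and has cost $C$. Then the corresponding augmentation of the realization has equilibrium cost at most $C+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a clique, and let $u_a$ be the displacement of member $a$ from the anchor's position. The cost is at least $\sum_b\big((u_a-u_b)^2+u_b^2\big)\ge Qu_a^2/2$, which gives (a).

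For (b), let $f_a=\sum_jw_{a,j}(x_j-x_a)$, summed over the edges from $a$ that leave the clique. All opinions lie in $[-R,R]$, so $\sum_a|f_a|\le2R^2$. The equilibrium equations read $u_a+\sum_b(u_a-u_b)=f_a$. Summing them gives $\sum_bu_b=\sum_bf_b$, and so $(Q+1)u_a=f_a+\sum_bf_b$. Thus $|u_a|\le4R^2/Q$. Multiplying the equations by $u_a$ and summing shows that the cost inside the clique is at most $2\sum_au_af_a\le16R^4/Q$.

At a free node $i$ we have $(1+\sum_jw'_{i,j})(x_i-z_i)=\sum_jw'_{i,j}(x_j-z_j)$. Taking the free node with the largest error shows that all errors are at most $4R^2/Q$. The remaining terms of the cost therefore change by $O(R^4/Q)$ in total.
\end{proof}

\subsection{Hardness of Approximation}\label{sec:reduction}

We first put the hypothesis in a convenient form. That the size of the set can be relaxed by a constant factor is due to Raghavendra, Steurer and Tulsiani \cite{RST}. We also need a simple graph of low density, so we include a proof.

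\begin{lemma}\label{lem:sse}
Assume the hypothesis, and fix $0<\eta<1$ and $M\ge1$. Given a simple $d$-regular undirected graph $H$ and an integer $p$ with $1/\eta\le d\le\eta p$, it is NP-hard to distinguish between these cases:
\begin{itemize}
\item[] \textsc{Yes}: some set of $p$ vertices has at most $\eta dp$ edges leaving it;
\item[] \textsc{No}: every set of at most $Mp$ vertices spans at most $\eta dp$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
Take an instance $H_0$ of the hypothesis with $\eta_0=\eta/(9M^2)$. Let it have degree $d_0$, adjacency matrix $W$, and set size $p_0\ge2$. Choose a polynomially large prime $q>\max(d_0/\eta,M^2/\eta^2)$.

The vertex set of $H$ is $V(H_0)\times\mathbb F_q^2$. Give the edges of $H_0$ labels $g\in\mathbb F_q$ so that parallel edges have distinct labels. For an edge $ab$ with label $g$, join $(a,i_1,i_2)$ to $(b,j_1,j_2)$ whenever $i_2+j_2=i_1j_1+g$. Then $H$ is simple of degree $d=d_0q$. We put $p=p_0q^2$. A non-expanding set $S$ of $H_0$ lifts to the set $S\times\mathbb F_q^2$, which gives the \textsc{Yes} case.

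In the other case, $1_S^TW1_S\le\eta_0d_0p_0$ whenever $|S|\le p_0$. Let $U\subseteq V(H)$ have at most $Mp$ vertices, and let $u_aq^2$ of them lie over $a$. The vector $u/(3M)$ has entries in $[0,1]$ and sum at most $\lfloor p_0/2\rfloor$. It is therefore the expected indicator of a random set of size at most $p_0/2$. Taking two independent copies of this set and passing to their union gives $u^TWu\le9M^2\eta_0d_0p_0=\eta d_0p_0$.

In the bipartite graph that replaces an edge $ab$, two vertices on the same side have one common neighbor if their first coordinates in $\mathbb F_q^2$ differ, and none otherwise. Its second singular value is thus at most $\sqrt q$. It follows that at most $q^3u_au_b+q^{5/2}(u_a+u_b)/2$ of its edges lie inside $U$. Summing over the edges of $H_0$ gives at most $(\eta/2+M/(2\sqrt q))dp\le\eta dp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta\le1/400$ with $1/\theta$ an integer. Take an instance $(H,p)$ of Lemma~\ref{lem:sse} with $\eta=\theta^9$ and $M=72/\theta$, and note that $p\ge\eta^{-2}$. The parameters of the band are
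\[
\text{unweighted problem: } D=\lfloor\theta^3p\rfloor,\ m=D/\theta,\ w=1;
\qquad
\text{weighted problem: } D=1,\ m=p,\ w=p^4.
\]
In both cases $D\le\theta m$, $wD\ge1/\theta$ and $m\ge\theta^2p/2$. Put
\[
B=wm\sigma,\qquad T=m+1,\qquad \mu=\lceil\eta d\rceil\le2\eta d,\qquad X=\big\lfloor\sqrt{\theta B/(\mu p)}\big\rfloor .
\]
We check that $\theta B/(\mu p)\ge4T^2/\eta$. In the unweighted case, $\sigma\ge D^3/3$ and $d\le2\eta D/\theta^3$ make the left side at least $\theta^6D^2/(24\eta^2)$, while the right side is at most $16D^2/(\theta^2\eta)$. In the weighted case the left side is at least $\theta p^3$ and the right side at most $16p^2/\eta$. In both cases our choice of $\eta$ gives the inequality. Consequently
\begin{equation}\label{eq:X}
T^2\le\eta X^2\qquad\text{and}\qquad \mu pX^2\le\theta B\le4\mu pX^2 .
\end{equation}

We build the following anchored network.
\begin{itemize}
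\item There are four anchors, at positions $-X-1$, $-X$, $0$ and $T$.
\item There is a band in which $v_1,\dots,v_m$ are free and $v_i$ has internal opinion $i$. The nodes $v_i$ with $i\le0$ belong to the anchor at $0$, and those with $i>m$ to the anchor at $T$.
\item Each vertex of $H$ becomes a free node, called a \emph{relay}. It has internal opinion $-X$ and $\mu$ unit edges to the anchor at $-X$.
\item Each edge of $H$ becomes a unit edge between relays, directed arbitrarily.
\end{itemize}
We realize the network with $\gamma=1/2$. We take $R$ to be a polynomial that also bounds $2B$ and the total weight added in the next lemma.

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, some augmentation has equilibrium cost at most $(1+24\theta)B$.
\end{lemma}
\begin{proof}
Let $S$ be the non-expanding set. We choose opinions for the free nodes and add edges that make them an exact equilibrium of the anchored network. Node $v_i$ will hold opinion $i$, the relays in $S$ will lie in $(0,T)$, and the other relays will stay at $-X$. The band edges then cost at most $w(m+D)\sigma\le(1+\theta)B$. They pull each free $v_i$ upward with an integer force $f_i\le wD(D+1)/2$.

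Consider the unweighted problem first. Since $m/\theta^2\le p$, we can put $\theta^{-2}$ relays of $S$ at each of the positions $1,\dots,m$. Any remaining relays of $S$ go to position $1$. Let $\rho=\lceil\theta D\rceil\le2\theta D$.

If $i>\rho$, there are $\theta^{-2}$ relays at each of the distances $1,\dots,\rho$ below $v_i$. The subset sums of these distances include every integer from $0$ to $\theta^{-2}\rho(\rho+1)/2\ge f_i$. So edges to these relays can cancel $f_i$ exactly. If $i\le\rho$, we cancel $f_i$ with $\lfloor f_i/i\rfloor$ edges to the anchor at $0$ and at most one edge to a relay. All these edges have length at most $\rho$, so together they cost at most $\rho\sum_if_i\le3\theta B$.

Each relay also feels an integer net force, from its internal opinion and its outgoing edges. For a relay in $S$, we cancel this force with edges to the anchor at $0$ or at $T$, and at most one edge to a node of the band for the remainder. A relay outside $S$ can only be pulled upward, and we cancel the force with edges to the anchor at $-X-1$.

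In the weighted problem, put one relay of $S$ at $i-\theta$ for each $i$, and give $v_i$ an edge of weight $w/\theta$ to it. These edges cancel the forces $f_i=w$ and cost $\theta B$. Cancel the force on each relay with one weighted edge to the anchor at $0$, $T$ or $-X-1$.

It remains to count the payments of the relays, in either problem. Those in $S$ have moved by at most $2X$. Their internal opinions and their edges to the anchor at $-X$ cost at most $8\mu pX^2$. The edges of $H$ that leave $S$ cost at most $4\mu pX^2$. The edges of $H$ inside $S$ cost at most $dpT^2/2\le\mu pX^2/2$, by \eqref{eq:X}.

The forces on the relays have total magnitude at most $6\mu pX+dpT/2$. They are cancelled by edges of length at most $T$, at cost at most $6\mu pX^2+\mu pX^2/2$. Altogether the relays pay at most $19\mu pX^2\le19\theta B$. The total cost is at most $(1+23\theta)B$, and Lemma~\ref{lem:anchor}(b) finishes the proof.
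\end{proof}

\begin{lemma}\label{lem:no}
In the \textsc{No} case, every augmentation has equilibrium cost at least $(2-8\theta)B$.
\end{lemma}
\begin{proof}
We may assume that the equilibrium $x$ costs at most $2B$, which is at most $8\mu pX^2/\theta$ by \eqref{eq:X}. By Lemma~\ref{lem:anchor}(a), all members of cliques are within $1/2$ of their positions. We show that few relays reach the range of the band.

For a relay $a$, let $u_a$ be the point of $[0,1]$ nearest to $1+2x_a/X$. If $u_a>0$, then $x_a>-X/2$, and the edges from $a$ to the anchor at $-X$ cost at least $\mu X^2/9$. So $u$ is supported on at most $72p/\theta=Mp$ relays. The cost of the edges of $H$ gives
\[
\sum_{ab\in H}(u_a-u_b)^2\le\frac4{X^2}\cdot2B\le\frac{64\eta dp}{\theta}.
\]
Since we are in the \textsc{No} case,
\[
d\sum_au_a^2=\sum_{ab\in H}(u_a-u_b)^2+2\sum_{ab\in H}u_au_b\le\frac{66\eta dp}{\theta}.
\]
A relay with a positive opinion has $u_a=1$. So there are at most $66\eta p/\theta\le\theta m$ such relays.

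Apply Lemma~\ref{lem:band} with $\alpha=1/2$ and $\beta=T-1/2$. Its condition on added weights holds, because either $D=1$ or all weights equal $w=1$. We have $\beta-\alpha=m$ and $\nu+2D\le(1+3\theta)m$. The cost is therefore at least $2B(1-\theta)/(1+3\theta)\ge(2-8\theta)B$.
\end{proof}

The construction takes polynomial time, and the ratio $(2-8\theta)/(1+24\theta)$ tends to $2$ as $\theta\to0$. This proves Theorem~\ref{thm:main}.
\end{proof}

If we delete the relays, the same argument shows that Proposition~\ref{prop:two} is tight regardless of computational power.

\begin{corollary}
For every $\eps>0$, in both problems, there is an instance in which every augmentation has equilibrium cost at least $(2-\eps)c_G(y)$.
\end{corollary}
\begin{proof}
Without relays, the opinions used in Lemma~\ref{lem:yes} show that $c_G(y)\le(1+\theta)B$. The lower bound of Lemma~\ref{lem:no} holds as before.
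\end{proof}

\subsection{Hardness of Exact Optimization}

The question of \cite{BKO} about exact optimization can be answered without the hypothesis.

\begin{theorem}
Given an unweighted graph, internal opinions and a threshold, it is NP-hard to decide whether some unweighted augmentation has equilibrium cost at most the threshold.
\end{theorem}
\begin{proof}
We reduce from positive 1-in-3 SAT \cite{Sch}. The input is a list of triples of variables, called clauses, and we must make exactly one variable in each clause true. Create a free node for each variable and each clause, and number these nodes $1,\dots,N$. Below, $P_1,P_2,P_3$ denote polynomials in $N$, and $\Lambda$ is a perfect square that is a much larger polynomial in $N$. Node $i$ has a \emph{home} position $z_i=3i\Lambda$.
\begin{itemize}
\item Variable $v$ has internal opinion $z_v$ and no outgoing edges. It has a private anchor at $z_v+1$, initially with no edges.
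\item Clause $c$ has edges to its three variables, and internal opinion $4z_c-\sum_{v\in c}z_v-1/2$.
\item Each free node $i$ has two further anchors, at $z_i-\Lambda$ and $z_i+\Lambda$. Each of them sends $W_i$ edges to $i$, where $W_i=\Lambda$ for variables and $W_i=\Lambda^{3/2}$ for clauses.
\end{itemize}
Write the opinions of the free nodes as $z+\xi$. If no edge is added out of clause $c$, then at equilibrium
\begin{equation}\label{eq:clause}
4\xi_c=\sum_{v\in c}\xi_v-\tfrac12 .
\end{equation}
Before any edges are added, the cost of the anchored network is $\varphi(z+\xi)+\sum_i2W_i(\Lambda^2+\xi_i^2)$. Here $\varphi$ is the total payment of the free nodes. It is a convex quadratic whose partial derivatives at $z$ are at most $P_1\Lambda$ in absolute value. Let $C_0$ be the cost at $\xi=0$.

Given a valid assignment, add one edge from each true variable to its private anchor. Then $\xi_v=1/2$ for true variables, and $\xi_i=0$ for all other free nodes. By Lemma~\ref{lem:anchor}(b), the realization has equilibrium cost at most $C_0+P_2\Lambda$. This number is our threshold.

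Conversely, suppose that an augmentation meets the threshold, and let $C_+$ be the cost of its new edges. Use Lemma~\ref{lem:anchor}(a) with $\gamma\le1/10$ so small that moving the cliques to their exact positions changes the cost of the original edges by at most $1$. Convexity of $\varphi$ gives
\[
\sum_i\big(2W_i\xi_i^2-P_1\Lambda|\xi_i|\big)+C_+\le P_2\Lambda+1 .
\]
Since $W_i\ge\Lambda$, we have $W_i\xi_i^2-P_1\Lambda|\xi_i|\ge-P_1^2\Lambda/4$. Hence $\sum_iW_i\xi_i^2+C_+\le P_3\Lambda$.

For large $\Lambda$, it follows that every $|\xi_i|$ and the length of every new edge are at most $\Lambda/10$, and that $|\xi_c|\le1/20$ for every clause. The only new edges out of free nodes therefore go from variables to their private anchors. Call a variable true if it has such an edge. True variables have $\xi_v\ge(1-\gamma)/2\ge0.45$, and false ones have $\xi_v=0$. By \eqref{eq:clause}, the sum of $\xi_v$ over each clause lies in $[0.3,0.7]$. So each clause has exactly one true variable.
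\end{proof}

We do not know whether Theorem~\ref{thm:main} can be proved from $\mathrm P\ne\mathrm{NP}$ alone.

\section{Networks of Bounded Degree}

The band is hard to repair because there is nobody between its nodes. In a large sparse network we can afford to spread a small number of nodes evenly across the range of opinions. Everyone else can then be held in place by short edges.

\begin{theorem}\label{thm:sparse}
Let $G$ be an unweighted graph on $n$ nodes with at most $\Delta$ edges at each node, and let $s\in[0,1]^n$. In polynomial time one can find an unweighted augmentation with equilibrium cost at most $c_G(y)+O(n^{3/4})$, where the constant depends only on $\Delta$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Put $k=\lfloor n^{1/4}\rfloor$. The optimum and all equilibria lie in $[0,1]^n$. We first find two groups of $k$ nodes that can hold the two ends of the range without help. We then use them to position the other nodes.

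\medskip\noindent\emph{The two ends.}
Let $V^+$ and $V^-$ be disjoint sets consisting of $k^2$ nodes with the highest and the lowest values of $y$, respectively. Put $\tau^+=\min_{V^+}y_i$ and $\tau^-=\max_{V^-}y_i$. Let $\hat y_i$ be the point of $[\tau^-,\tau^+]$ nearest to $y_i$. For $i\in V^+$ define
\[
f_i=s_i-\tau^++\sum_{j\in N(i)}(\hat y_j-\tau^+).
\]
Sum the equations $(I+A)y=s$ over $V^+$. This shows that $\sum_{V^+}(s_i-y_i)$ is the total length, under $y$, of the edges between $V^+$ and the other nodes. That total is at least $\sum_{i\in V^+}\sum_{j\in N(i)}(\tau^+-\hat y_j)$. Since $y_i\ge\tau^+$ on $V^+$, we get $\sum_{V^+}f_i\ge0$.

Let $U^+$ consist of $k$ nodes of $V^+$ with the largest $f_i$, so that $\sum_{U^+}f_i\ge0$. Define $t^+\in[0,1]$ by
\begin{equation}\label{eq:end}
\sum_{i\in U^+}\Big(t^+-s_i+\sum_{j\in N(i)\setminus U^+}(t^+-\hat y_j)\Big)=0 .
\end{equation}
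If $e$ edges leave $U^+$, this says that $(k+e)(t^+-\tau^+)=\sum_{U^+}f_i$. Thus $t^+\ge\tau^+$.

Choose $U^-\subseteq V^-$ and $t^-$ symmetrically, but use only nodes that are not adjacent to $U^+$. This excludes $O(k)$ of the $k^2$ candidates, and the quantities corresponding to $f_i$ are $O(1)$. Their average over the best $k$ remaining nodes is therefore at least $-O(1/k)$, and so $t^-\le\tau^-+O(1/k)$. It follows that every $\hat y_i$ is within $O(1/k)$ of one of the points
\[
g_j=\frac{jt^++(k-j)t^-}{k},\qquad 0\le j\le k .
\]

\medskip\noindent\emph{The new edges.}
Choose disjoint sets $R_0,\dots,R_k$ of $k$ nodes each, outside $U^+\cup U^-$ and not adjacent to it. Call all remaining nodes \emph{ordinary}. Add the following edges where they are not already present.
\begin{itemize}
\item Make each of $U^+$ and $U^-$ a clique, with edges in both directions.
\item Give each node of $R_j$ edges to $j$ nodes of $U^+$ and to $k-j$ nodes of $U^-$.
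\item Give each ordinary node $i$ edges to all of $R_j$, where $g_j$ is the point nearest to $\hat y_i$.
\end{itemize}
Let $z$ equal $t^\pm$ on $U^\pm$, $g_j$ on $R_j$, and $\hat y_i$ at each ordinary node $i$. Let $x$ be the new equilibrium, and put $u=x-z$.

\medskip\noindent\emph{The equilibrium is close to $z$.}
Let $a$ be the maximum of $|u_i|$ over $U^+\cup U^-$. A node of $R_j$ averages $k$ opinions from $U^+\cup U^-$ with $O(1)$ other numbers in $[0,1]$. So it has $|u_i|\le a+O(1/k)$. An ordinary node averages $k$ opinions from some $R_j$ with $O(1)$ other numbers, so it satisfies the same bound.

The equilibrium equation of a node in $U^+$ shows that her opinion is within $(\Delta+1)/k$ of the mean opinion of $U^+$. Now sum these equations over $U^+$, so that the clique edges cancel, and subtract \eqref{eq:end}. All out-neighbors outside $U^+$ are ordinary, so we get
\[
\sum_{i\in U^+}\Big(u_i+\sum_{j\in N(i)\setminus U^+}(u_i-u_j)\Big)=0 .
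\]
The mean $\bar u$ of $u$ on $U^+$ therefore satisfies $(k+e)|\bar u|\le ea+O(1)$, where $e\le\Delta k$. The same holds for $U^-$. Hence $a\le\frac{\Delta}{\Delta+1}a+O(1/k)$, and so $|u_i|=O(1/k)$ at every node.

\medskip\noindent\emph{The cost.}
There are $O(k^3)$ new edges out of non-ordinary nodes, and each costs at most $1$. There are at most $nk$ new edges out of ordinary nodes, and each costs $O(1/k^2)$. Finally, $z$ agrees with $y$ at all but $O(k^2)$ nodes, so \eqref{eq:excess} gives $c_G(x)-c_G(y)=O(k^2+n/k^2)$. The total excess over $c_G(y)$ is $O(k^3+n/k)=O(n^{3/4})$.
\end{proof}

In particular, when $c_G(y)=\Omega(n)$ this is a $(1+O(n^{-1/4}))$-approximation. We have not tried to optimize the exponent.

\section{Adding a Restricted Set of Edges}

We now turn to the restricted unweighted problems of \cite{BKO}. In the first of them, all new edges leave one node, whose own payment is ignored. Their reduction already shows that it is NP-hard to decide whether the optimum of that problem is zero, so no finite approximation factor is possible. For the other two problems, we begin with the guarantee obtained by adding no edges.

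\begin{proposition}\label{prop:poa}
Every unweighted directed graph with $n$ nodes and edge set $E$ satisfies $c_G(x)\le(1+2n+8|E|)\,c_G(y)$.
\end{proposition}
\begin{proof}
Let $P=(I+L)^{-1}$, and let $d_v$ be the out-degree of $v$. The matrix $P$ is stochastic and $P(I+L)=I$, so
\[
P_{i,v}(1+d_v)=[i=v]+\sum_{j:\,v\in N(j)}P_{i,j}\le2 .
\]
Since $x-y=P(s-y-Ly)$, the Cauchy--Schwarz inequality gives
\[
(x_i-y_i)^2=\Big(\sum_vP_{i,v}\Big(s_v-y_v+\sum_{j\in N(v)}(y_j-y_v)\Big)\Big)^2
\le c_G(y)\sum_vP_{i,v}^2(1+d_v)\le2c_G(y).
\]
Now apply \eqref{eq:excess}.
\end{proof}

So adding nothing is an $O(n^2)$-approximation. The exponent cannot be improved.

\begin{theorem}
For every $\eps>0$, it is NP-hard to approximate either of the following within a factor of $n^{2-\eps}$: the smallest equilibrium cost after adding at most $k$ edges, and the smallest equilibrium cost after adding edges into a given node.
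\end{theorem}
\begin{proof}
We reduce from Exact Cover by 3-Sets \cite{GJ}, as in Natarajan's proof that sparse solutions of linear systems are hard to find \cite{Nat}. The input, of size $N$, is a family of triples on $3k$ elements. We must decide whether $k$ of the triples cover all elements. Let $d_e$ be the number of triples containing $e$, and let $q$ be a large power of $N$. We build the following graph.
\begin{itemize}
\item There is a node $v^*$ with internal opinion $1$, and a node for each triple with internal opinion $0$.
\item Each element $e$ has $k+1$ \emph{observers}. Each observer has internal opinion $-1/2$ and edges to all triples containing $e$.
\item Each observer $o$ has an \emph{amplifier}, consisting of three groups $A_o,B_o,C_o$ of $q$ nodes with internal opinion $0$. The nodes of $A_o$ have an edge to $o$. The nodes of $C_o$ have edges to all of $A_o\cup B_o$.
\end{itemize}
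If there is an exact cover, add an edge from each of its $k$ triples to $v^*$. This is allowed in both problems. The chosen triples move to $1/2$, and all observers and amplifiers are at $0$. The cost is polynomial in $N$ and independent of $q$.

Suppose there is no exact cover. We show that, in either problem, there is an observer $o$ for which every opinion in $A_o$ differs from every opinion in $B_o$ by $\Omega(1/N)$.

If at most $k$ edges are added, there is an element $e$ none of whose triples has a new outgoing edge. One of its $k+1$ observers $o$ has no new edge leaving it or its amplifier. Then $B_o$ is at $0$, and $A_o$ is at $-1/(4(d_e+1))$.

If all new edges enter $v^*$, then every triple is at $0$ or $1/2$. Some element $e$ lies in $j\ne1$ triples that are at $1/2$. An observer $o$ of $e$ then has opinion $\frac{j-1}{2(d_e+1)}$ or $\frac{j+1}{2(d_e+2)}$. This number is nonzero and lies in $[-1/2,1/2)$. Each node of $A_o$ is at $x_o/2$ or $(1+x_o)/3$, and each node of $B_o$ is at $0$ or $1/2$. The former values differ from the latter, and all are fractions with denominators $O(N)$. Each difference is thus $\Omega(1/N)$.

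In both cases each node of $C_o$ pays $\Omega(q/N^2)$, whatever her own opinion is. The total cost is $\Omega(q^2/N^2)$. The graph has $n=O(qN^2)$ nodes, so the gap exceeds $n^{2-\eps}$ when $q$ is a sufficiently large power of $N$.
\end{proof}

\end{document}
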